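\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}
\numberwithin{equation}{section}

\title{An a priori bound for the seeds in Laporta's algorithm}
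\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit finite set of seeds for which Laporta's integration by parts
reduction of Feynman integrals is complete. For a family with $N$ indices and
nonzero external Gram determinant, every relation between integrals with at most
$r$ dots and rank at most $s$ follows from the seeds with at most $r+N$ dots and
rank at most $s+3N$. In particular a minimal set of master integrals can be read
off from a matrix of size $2^{O(N)}$. We also prove that the number of dots needed
can grow linearly with the number of loops.
\end{abstract}

\maketitle

\section{Introduction}

Let $k_1,\dots,k_L$ be loop momenta and $p_1,\dots,p_E$ external momenta in $D$
dimensions, and assume that the Gram matrix of the $p_a$ is invertible. There are
$N=L(L+1)/2+LE$ scalar products that involve a loop momentum. A choice of $N$
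independent affine functions $z_1,\dots,z_N$ of these scalar products determines a
family of Feynman integrals
\begin{equation}\label{fam}
I(\nu)=\int\frac{d^Dk_1\cdots d^Dk_L}{z_1^{\nu_1}\cdots z_N^{\nu_N}},
\qquad \nu\in\Z^N.
\end{equation}
Chetyrkin and Tkachov, \cite{CT}, obtained linear relations between them from the
\emph{integration by parts identities}
\begin{equation}\label{ibp}
\int\frac{\partial}{\partial k_a}\cdot
\frac{q}{z_1^{\nu_1}\cdots z_N^{\nu_N}}\,d^Dk_1\cdots d^Dk_L=0,
\end{equation}
where $q$ is any one of the momenta. The index $\nu$ is called the \emph{seed} of
\eqref{ibp}. Its size is measured by its number of \emph{dots}
$\sum_i\max(\nu_i-1,0)$ and its \emph{rank} $\sum_i\max(-\nu_i,0)$. The standard
way of using the identities is due to Laporta, \cite{La}: one writes down
\eqref{ibp} for finitely many seeds and solves the linear system. The integrals
that remain are called master integrals.

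\smallskip
The method does not tell how many seeds to take. Complicated integrals can cancel
in a combination of identities with large seeds and leave a new relation between
simple ones, so the output may be redundant even if it has been stable for a
while. Laporta chose the seeds empirically, and current seeding strategies are
heuristic as well, see, e.g., \cite{Kira,HW}.

Smirnov and Petukhov, \cite{SP}, proved that the number of master integrals is
finite, without a bound for the seeds. The number is expressed in terms of
critical points in \cite{LP} and, for generic complex indices, as an Euler
characteristic in \cite{BBKP}. When such a count is available it gives a stopping
criterion; see \cite{MT} for generic exponents. Gr\"obner basis algorithms for
holonomic modules, \cite{OT}, always terminate, but there the order of truncation
is an outcome of the computation. The analogous question for the Griffiths--Dwork
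reduction of rational forms is discussed in \cite{Di,Lai}. As far as we know, no
explicit set of seeds has been proved to suffice for a general family
\eqref{fam}.

\smallskip
The main purpose of this paper is to provide such a set. Theorem~\ref{main} states
that if $D$ is an indeterminate, or any number that is not rational, then all
integration by parts relations between the integrals with at most $r$ dots and
rank at most $s$ follow from the seeds with
\begin{equation}\label{bound}
\text{at most } r+N \text{ dots and rank at most } s+3N.
\end{equation}
The same seeds reduce these integrals to integrals with at most $N$ dots and rank
at most $3N$. Apart from the condition on the Gram matrix, nothing is assumed
about the masses, the kinematics or the propagators. Thus Laporta's algorithm,
with seeds prescribed in advance, finds a minimal set of master integrals in
$2^{O(N)}$ field operations, see Corollary~\ref{algo}. Cuts and symmetries can be
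included.

The margins in \eqref{bound} are much larger than those used in practice. However,
Proposition~\ref{lower} shows that no fixed number of dots is enough for all
families: there are families with $L$ loops in which a reduction to subsectors of
integrals without dots requires seeds with $(L-1)/34$ dots.

In Section~\ref{secibp} we express the identities as boundaries in a complex, and
the sets of seeds as line bundles on a toric variety. Section~\ref{seclog} treats
a logarithmic version of the complex on a resolution of singularities, where no
extra poles are ever needed. In Section~\ref{secmain} we push forward to the toric
variety as currents and prove the bounds.

\section{Integration by parts identities}\label{secibp}

\subsection{Definitions and basic properties}
Only the integrands will play a role. Fix an invertible symmetric complex
$E\times E$ matrix $G$, and let $V\simeq\C^N$ be the affine space of Gram matrices
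$$
Q=\begin{pmatrix}K&u\\ u^T&G\end{pmatrix},
$$
where $K$ is a symmetric $L\times L$ matrix and $u$ is an $L\times E$ matrix. Let
$z_1,\dots,z_N$ be any affine coordinates on $V$. We fix $0\le t\le N$ and allow
$z_1,\dots,z_t$ to occur in denominators. Thus the integrands are the elements of
$$
M=\C[z_1^{\pm1},\dots,z_t^{\pm1},z_{t+1},\dots,z_N],
$$
the regular functions on $V_t=(\C^*)^t\times\C^{N-t}$. The choice $t=N$ allows
seeds in all sectors. For integers $r,s\ge0$ let $\I(r,s)$ be the set of
$\nu\in\Z^N$ with at most $r$ dots and rank at most $s$, such that $\nu_i\le0$ for
$i>t$. Let $M(r,s)$ be the span of $z^{-\nu}$, $\nu\in\I(r,s)$.

Let $\g$ be the space of square matrices of size $L+E$ of the form
$$
\alpha=\begin{pmatrix}A&b\\0&0\end{pmatrix},
$$
with $A$ of size $L\times L$. To $\alpha$ we associate the vector field
$\xi_\alpha$ on $V$ and the operator $O_\alpha$ on $M$ given by
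$$
\xi_\alpha Q=\alpha Q+Q\alpha^T,\qquad O_\alpha=\xi_\alpha+D\tr A,
$$
where $D\in\C$. When $\alpha$ runs through the matrix units, $O_\alpha z^{-\nu}$
runs through the integrands in \eqref{ibp}. Hence
$$
\R=\sum_{\alpha\in\g}O_\alpha M\qquad\text{and}\qquad
\R(r,s)=\sum_{\alpha\in\g}O_\alpha M(r,s)
$$
are the space of all integration by parts relations and the space of those that
follow from the seeds in $\I(r,s)$, respectively. A minimal set of master
integrals is a basis of $M/\R$ that consists of monomials.

\begin{remark}\label{field}
Usually $D$ is an indeterminate, and $G$ and the $z_i$ depend on further
parameters. Our upper bounds are inclusions between subspaces that are defined
over the field generated over $\Q$ by $D$, the entries of $G$ and the coefficients
of the $z_i$. This field can be embedded in $\C$. The bounds therefore hold over
any field of characteristic zero, provided that $D\notin\Q$.
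\end{remark}

Following Baikov, \cite{Ba}, we let
$$
S=K-uG^{-1}u^T,\qquad B=\det S,\qquad \gamma=(D-L-E-1)/2.
$$
Then $(S,u)$ are coordinates on $V$ with constant Jacobian, and
\begin{equation}\label{action}
\xi_\alpha S=AS+SA^T,\qquad \xi_\alpha u=Au+bG.
\end{equation}
For a meromorphic vector field $\xi$ and a meromorphic $N$-form $\omega$ put
$$
\nabla_\xi\omega=\Lie_\xi\omega+\gamma\frac{\xi B}{B}\,\omega .
$$
This is the Lie derivative conjugated by $B^\gamma$. Since $\omega$ has top degree,
\begin{equation}\label{rules}
\nabla_{f\xi}\,\omega=\nabla_\xi(f\omega)=f\nabla_\xi\omega+(\xi f)\omega,
\qquad [\nabla_\xi,\nabla_{\xi'}]=\nabla_{[\xi,\xi']}.
\end{equation}
We write $\nabla_\alpha$ for $\nabla_{\xi_\alpha}$ and $dz$ for
$dz_1\wedge\dots\wedge dz_N$. By \eqref{action}, $\xi_\alpha$ has divergence
$(L+E+1)\tr A$, and $\xi_\alpha B=2(\tr A)B$. Thus
\begin{equation}\label{baikov}
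\nabla_\alpha(\phi\,dz)=(O_\alpha\phi)\,dz,\qquad\alpha\in\g.
\end{equation}

\subsection{The complex of chains}
The operators $O_\alpha$ form a Lie algebra; this is used in \cite{Lee,SP}. We
will need $\g$-valued meromorphic functions $\alpha$, for which $\xi_\alpha$ is
defined pointwise. The bracket
$$
[\alpha,\alpha']=\alpha'\alpha-\alpha\alpha'+\xi_\alpha\alpha'-\xi_{\alpha'}\alpha
$$
satisfies $\xi_{[\alpha,\alpha']}=[\xi_\alpha,\xi_{\alpha'}]$. By a
\emph{$p$-chain} we mean a meromorphic $N$-form with values in $\bigwedge^p\g$.
The Chevalley--Eilenberg boundary is given, for constant $\alpha_i$, by
\begin{multline}\label{delta}
\delta(\omega\otimes\alpha_1\wedge\dots\wedge\alpha_p)
=\sum_i(-1)^{i-1}\nabla_{\alpha_i}\omega\otimes
\alpha_1\wedge\cdots\widehat{\alpha_i}\cdots\wedge\alpha_p\\
-\sum_{i<j}(-1)^{i+j}\omega\otimes[\alpha_i,\alpha_j]\wedge
\alpha_1\wedge\cdots\widehat{\alpha_i}\cdots\widehat{\alpha_j}\cdots\wedge\alpha_p,
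\end{multline}
and $\delta^2=0$. In view of \eqref{rules} the right hand side does not change if
a function is moved from $\omega$ to one of the $\alpha_i$. Hence \eqref{delta}
holds for nonconstant $\alpha_i$ as well, cf.\ \cite{Ri}. It implies Cartan's
formula
\begin{equation}\label{cartan}
\delta(\alpha\wedge c)+\alpha\wedge\delta c=\theta_\alpha c,
\qquad\text{where}\quad
\theta_\alpha(\omega\otimes\eta)=\nabla_\alpha\omega\otimes\eta
+\omega\otimes[\alpha,\eta]
\end{equation}
and $[\alpha,\cdot]$ acts on exterior products as a derivation. By \eqref{baikov},
$\R(r,s)\,dz$ is the image of $M(r,s)\,dz\otimes\g$ under $\delta$.

\subsection{A toric compactification}
If $Z$ is a divisor on a manifold $X$, we regard $K_X(Z)$ as a sheaf of
meromorphic forms of top degree.

\begin{lma}\label{toric}
There is a smooth projective compactification $X$ of $V_t$, with reduced boundary
divisor $W$, on which $1,z_1,\dots,z_N$ generate an invertible sheaf $\Ok(H)$.
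Moreover there are divisors $Z(r,s)$ with support in $W$, increasing with $r$ and
$s$, such that the line bundles $\F(r,s)=K_X(Z(r,s))$ have the following
properties.

\smallskip\noindent
(i) $Z(r,s)=Z(r,0)+sH$ and $Z(r,0)\ge W$.

\smallskip\noindent
(ii) $H^0(X,\F(r,s))=M(r,s)\,dz$, and $H^q(X,\F(r,s))=0$ for $q>0$.

\smallskip\noindent
(iii) For $\alpha\in\g$, $\nabla_\alpha$ is a holomorphic differential operator of
order at most one from $\F(r,s)$ to $\F(r+1,s+1)$.
\end{lma}

\begin{proof}
Let $W_0$ be the complement of $V_t$ in $(\PP^1)^N$. The sheaves generated by
$1,z_1,\dots,z_N$ and by $1,1/z_1,\dots,1/z_t$ are locally generated by Laurent
monomials in the equations of the components of $W_0$. They become invertible,
equal to $\Ok(H)$ and $\Ok(H')$ say, after finitely many blow-ups of intersections
of boundary components, see, e.g., \cite{Go}. The result is a smooth projective
toric variety $X$. Under such blow-ups the sheaf of top forms with logarithmic
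poles on the boundary pulls back to the corresponding sheaf, and vector fields
tangent to the boundary lift. The monomials $z^{-\nu}$ with
$\nu\in\{0,1\}^t\times\{0\}$ generate an invertible sheaf $\Ok(C)$ as well. We
define $Z(r,s)$ by
$$
\F(r,s)=\Ok(C+rH'+sH)\,dz.
$$
On $(\PP^1)^N$ the sheaf generated by $dz/(z_1\cdots z_t)$ contains all top forms
with logarithmic poles on $W_0$. The same is then true on $X$, and (i) follows.

The line bundle $\Ok(C+rH'+sH)$ is generated by global sections. In terms of the
index $\nu$ its polytope is
\begin{equation}\label{polytope}
[0,1]^t\times\{0\}+r\Sigma_t-s\Sigma_N,
\end{equation}
where $\Sigma_j$ is the convex hull of $0,e_1,\dots,e_j$. The set of lattice points
in \eqref{polytope} is precisely $\I(r,s)$. Now (ii) follows from the description
of sections and the vanishing theorem for globally generated line bundles on a
complete toric variety, \cite[Sections~3.4 and~3.5]{Fu}.

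We have $\xi_\alpha=\sum\ell_i\,\partial/\partial z_i$, where the $\ell_i$ are
affine functions. Hence $O_\alpha$ maps $M(r,s)$ into $M(r+1,s+1)$. The fields
$z_i\,\partial/\partial z_i$, $i\le t$, and $\partial/\partial z_i$, $i>t$, are
holomorphic on $X$, so $\xi_\alpha$ is a holomorphic vector field with values in
$\Ok(H'+H)$. Since $M(r,s)\,dz$ generates $\F(r,s)$, (iii) follows from
\eqref{rules} and \eqref{baikov}.
\end{proof}

\section{Logarithmic chains}\label{seclog}

Let $U=V_t\setminus\{B=0\}$. For each $j\le L$ the $j\times j$ minors of $S$
generate a fractional ideal on $X$ that is trivial on $U$. By Hironaka's theorem
there is a modification $\pi\colon Y\to X$, biholomorphic over $U$, such that $Y$
is smooth and projective, $F=Y\setminus U$ is a simple normal crossings divisor,
and all these fractional ideals become invertible on $Y$. We will use local
coordinates $y$ on $Y$ such that $F=\{y_1\cdots y_\ell=0\}$. A vector field is
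\emph{logarithmic} if it is holomorphic and tangent to $F$.

\subsection{The sheaf $\A$}

\begin{lma}\label{diag}
Locally on $Y$,
$$
S=g\,\diag(y^{\mu_1},\dots,y^{\mu_L})\,g^T,
$$
where $g$ is holomorphic and invertible, $\mu_a\in\Z^\ell$, and
$\mu_1\le\dots\le\mu_L$ componentwise.
\end{lma}

\begin{proof}
Let $J_j(S)$ be the fractional ideal of $j\times j$ minors. It is generated by a
Laurent monomial in $y_1,\dots,y_\ell$. If $y^{\mu_1}$ generates $J_1(S)$, then
$y^{-\mu_1}S$ is holomorphic and nonzero at the given point, so after a constant
congruence its first diagonal entry is a unit. Completing the square and taking a
square root of the unit, we find that $S$ is congruent to $y^{\mu_1}\oplus S'$,
where $y^{-\mu_1}S'$ is holomorphic. Then $J_j(S')\subset y^{\mu_1}J_{j-1}(S')$,
and so $J_j(S)=y^{\mu_1}J_{j-1}(S')$. Thus the ideals of minors of $S'$ are
generated by monomials too, and we conclude by induction.
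\end{proof}

Let $\A$ be the sheaf of $\g$-valued meromorphic functions $\alpha$ on $Y$ such
that the block $A$ is holomorphic and $\xi_\alpha$ is logarithmic. On $U$ it is
equal to $\Ok\otimes\g$. Since $(S,u)$ are coordinates on $V$, \eqref{action}
identifies the sections of $\A$ with the pairs $(A,\xi)$, with $A$ holomorphic and
$\xi$ logarithmic, such that
\begin{equation}\label{pairs}
\xi S=AS+SA^T.
\end{equation}
The remaining block is $b=(\xi u-Au)G^{-1}$. Logarithmic fields preserve
$\Ok(\pi^*H)$, and so
\begin{equation}\label{bpole}
\text{the entries of $b$ are sections of }\Ok(\pi^*H).
\end{equation}
If we associate to $(A,\xi)$ the operator $\xi-A$ on $\Ok^L$, then the bracket
corresponds to the commutator. In particular $\A$ is closed under brackets.

The next lemma is a form of the logarithmic homogeneity of the space of complete
quadrics, cf.\ \cite{Br}.

\begin{lma}\label{frame}
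Locally $\A$ has a frame $\alpha_1,\dots,\alpha_N$, $\rho_{ab}$, $1\le a<b\le L$,
such that for $j\le\ell$
$$
\xi_{\alpha_j}=y_j\frac{\partial}{\partial y_j},\qquad
[\alpha_j,\alpha_i]=0,\qquad
[\alpha_j,\rho_{ab}]=\tfrac12(\mu_{bj}-\mu_{aj})\rho_{ab}.
$$
\end{lma}

\begin{proof}
The substitution $A=g\tilde Ag^{-1}+(\xi g)g^{-1}$ conjugates $\xi-A$ to
$\xi-\tilde A$, and it turns \eqref{pairs} into the same equation for the diagonal
matrix in Lemma~\ref{diag}. We may thus assume that $g$ is the identity. Let
$$
\alpha_j=\Big(\tfrac12\diag(\mu_{1j},\dots,\mu_{Lj}),\,
y_j\frac{\partial}{\partial y_j}\Big),\quad j\le\ell,
\qquad
\alpha_j=\Big(0,\frac{\partial}{\partial y_j}\Big),\quad j>\ell.
$$
These pairs satisfy \eqref{pairs} and commute, and their vector fields are a frame
for the logarithmic fields. For $\xi=0$, \eqref{pairs} means that
$A_{ba}=-y^{\mu_b-\mu_a}A_{ab}$ for all $a,b$. Since $\mu_a\le\mu_b$ for $a<b$, the
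holomorphic solutions have the frame
$$
\rho_{ab}=(e_{ab}-y^{\mu_b-\mu_a}e_{ba},\,0),\qquad a<b,
$$
where $e_{ab}$ are the matrix units. Finally,
$[(A,\xi),(R,0)]=(RA-AR+\xi R,0)$, and for $(A,\xi)=\alpha_j$ this operation
multiplies both $e_{ab}$ and $y^{\mu_b-\mu_a}e_{ba}$ by $(\mu_{bj}-\mu_{aj})/2$.
\end{proof}

\subsection{Comparison of pole orders}
Consider the vector bundles
$$
\Ch^{r,s}_p=K_Y(\pi^*Z(r,s))\otimes{\textstyle\bigwedge^p}\A .
$$
If $\xi$ is logarithmic, then $\xi B/B$ is holomorphic, and $\nabla_\xi$ preserves
$K_Y(F')$ for every divisor $F'$ with support in $F$. It follows from
\eqref{delta} that $\Ch^{r,s}_\bullet$ and its twists $\Ch^{r,s}_\bullet(F')$ are
complexes, with $\delta$ acting as a holomorphic differential operator. The
following result and its proof are modelled on Deligne's comparison theorem for
logarithmic connections, \cite[Chapter~II.3]{De}.

\begin{prop}\label{compare}
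Assume that $D\notin\Q$ and $s\ge L(L-1)$. For each effective divisor $F'$ with
support in $F$, the inclusion $\Ch^{r,s}_\bullet\to\Ch^{r,s}_\bullet(F')$ is a
quasi-isomorphism of complexes of sheaves.
\end{prop}

\begin{proof}
By induction it is enough to see that
\begin{equation}\label{quot}
\Ch^{r,s}_\bullet(F'+F_j)/\Ch^{r,s}_\bullet(F')
\end{equation}
is exact for each component $F_j$ of $F$. We work near a point where
$F_j=\{y_j=0\}$. Let $\pi^*Z(r,s)$ and $F'+F_j$ be the divisors of $y^m$ and $y^n$,
so that $n_j\ge1$. We have $B=(\det g)^2y^\beta$, where $\beta=\sum_a\mu_a$. The
form
$$
\sigma=(\det g)^{-2\gamma}\,y^{-m-n}\,dy_1\wedge\dots\wedge dy_N,
$$
with any branch of the power, generates $\Ch_0^{r,s}(F'+F_j)$. Let $\alpha_J$ and
$\rho_I$ denote exterior products of elements of the frame in Lemma~\ref{frame}.
For a holomorphic function $f$ we get
$$
\theta_{\alpha_j}(f\sigma\otimes\alpha_J\wedge\rho_I)
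=\Big(y_j\frac{\partial f}{\partial y_j}+c_If\Big)\sigma\otimes\alpha_J\wedge\rho_I,
$$
where
$$
c_I=1-m_j-n_j+\gamma\beta_j+\frac12\sum_{(a,b)\in I}(\mu_{bj}-\mu_{aj}).
$$
On \eqref{quot} the operator $\theta_{\alpha_j}$ is therefore diagonal with entries
$c_I$. By \eqref{cartan} it is homotopic to zero, so we are done if no $c_I$
vanishes.

If $\beta_j\ne0$, then $c_I\notin\Q$. Assume that $\beta_j=0$. Then
$\pi(F_j)\subset W$, for otherwise a generic point of $F_j$ would be mapped into
$V_t\cap\{B=0\}$ and $\beta_j$ would be positive. Let $h\ge0$ be the multiplicity
of $F_j$ in $\pi^*H$. By Lemma~\ref{toric}~(i), $m_j\ge1+sh$. The entries of $S$
are polynomials of degree at most two in $z$, so the numbers $\mu_{aj}+2h$ are
nonnegative, and their sum is $2Lh$. Hence
$$
\frac12\sum_{(a,b)\in I}(\mu_{bj}-\mu_{aj})
\le\frac12\sum_b(b-1)(\mu_{bj}+2h)\le L(L-1)h,
$$
and $c_I\le-n_j-sh+L(L-1)h<0$.
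\end{proof}

\section{Bounds for the seeds}\label{secmain}

\subsection{Direct images of logarithmic chains}
Let $(\Ch_\bullet,\delta)$ be a finite complex, in degrees $p\ge0$, of holomorphic
vector bundles and holomorphic differential operators on a compact manifold of
dimension $N$. Then $\delta$ acts coefficientwise on $(0,q)$-forms and
$(0,q)$-currents with values in $\Ch_p$, and it commutes with $\dbar$. We let
$\HH_0(\Ch_\bullet)$ be the homology in degree $p-q=0$ of the total complex of
global forms, with differential $\delta+(-1)^p\dbar$. Only the terms with
$p\le N+1$ enter. By the Dolbeault lemma this is the hypercohomology of
$\Ch_\bullet$ in degree zero. Thus it can be computed equally well with currents,
and it is invariant under quasi-isomorphisms. If the $\Ch_p$ have no higher
cohomology, then
\begin{equation}\label{acyclic}
\HH_0(\Ch_\bullet)=H^0(\Ch_0)/\delta H^0(\Ch_1).
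\end{equation}

We need the following facts due to Andersson and Wulcan,
\cite[Theorem~3.7 and Section~4.1]{AW}. On a complex manifold, let $\mathcal W$ be
the sheaf of pseudomeromorphic currents with the standard extension property. It
contains the direct images of smooth forms under modifications. It is preserved by
multiplication by smooth forms and by Lie derivatives along holomorphic vector
fields. A section of $\mathcal W$ that vanishes outside an analytic set of positive
codimension is zero.

\begin{prop}\label{trace}
Let $r'=r+N$ and $s'=s+N+LE$. There are linear maps
$$
T_{r,s}\colon\HH_0(\Ch^{r,s}_\bullet)\to M/\R(r',s')
$$
with the following properties.

\smallskip\noindent
(i) If $\phi\in M(r,s)$, then $T_{r,s}$ maps the class of $\pi^*(\phi\,dz)$ to the
class of $\phi$.

\smallskip\noindent
(ii) Each element in the image of $T_{r,s}$ has a representative in $M(r',s')$.

\smallskip\noindent
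(iii) The $T_{r,s}$ commute with the natural maps obtained by increasing $r$ and
$s$.
\end{prop}

Passing to a resolution and returning by a direct image, with a loss that only
depends on the dimension, is familiar from the Brian\c con--Skoda theorem,
cf.\ \cite{LT}.

\begin{proof}
Let $\G^j_p=\F(r+j,s+LE+j)\otimes\bigwedge^p\g$. By Lemma~\ref{toric}~(iii) we have
holomorphic differential operators
$$
\delta\colon\G^j_p\to\G^{j+1}_{p-1},\qquad \iota\colon\G^j_p\to\G^{j+1}_p
$$
on $X$, where $\iota$ is the inclusion. They commute, and $\delta^2=0$.

The block $b$ has $LE$ entries, so \eqref{bpole} gives
$$
\Ch^{r,s}_p\subset K_Y\otimes\pi^*\Ok(Z(r,s+LE))\otimes{\textstyle\bigwedge^p}\g.
$$
A smooth $(0,q)$-form $c$ with values in $\Ch^{r,s}_p$ thus defines a smooth
$(N,q)$-form with values in the pullback of a bundle on $X$. Its direct image
$\pi_*c$ is a $(0,q)$-current with values in $\G^0_p$, and
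$\dbar\pi_*c=\pi_*\dbar c$. We claim that
\begin{equation}\label{commute}
\delta\pi_*c=\iota\pi_*\delta c .
\end{equation}
Both $c$ and $\delta c$ are smooth, so in local frames $\pi_*c$ and $\pi_*\delta c$
are tuples of $(N,q)$-currents in $\mathcal W$. In such frames $\delta$ is a matrix
of operators $\Lie_\xi+f$, with $\xi$ and $f$ holomorphic. Hence both sides of
\eqref{commute} are in $\mathcal W$. They agree on $U$, and the claim follows.

Now consider the complex $\mathcal K_p=\G_p^{N+1-p}$, $0\le p\le N+1$. By
\eqref{commute} the maps $\iota^{N+1-p}\pi_*$ commute with $\delta$ and $\dbar$, and
so they induce a map $\HH_0(\Ch^{r,s}_\bullet)\to\HH_0(\mathcal K_\bullet)$. By
Lemma~\ref{toric}~(ii) and \eqref{acyclic},
$$
\HH_0(\mathcal K_\bullet)=M(r'+1,s'+1)/\R(r',s')\subset M/\R(r',s').
$$
This defines $T_{r,s}$. Property (iii) is clear from the construction, and (i)
holds since $\pi_*\pi^*$ is the identity on smooth forms.

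A cycle of total degree zero only has components with $p=q\le N$. Applying
$\iota^{N-p}\pi_*$ to it, we get a cycle for the complex $\G^{N-p}_p$,
$0\le p\le N$. By \eqref{acyclic} this cycle is homologous to a holomorphic section
of $\G^N_0$, that is, to an element of $M(r',s')\,dz$. Applying $\iota$ we obtain
(ii).
\end{proof}

\subsection{Completeness of the reduction}

\begin{thm}\label{main}
Assume that $D\notin\Q$. For all $r,s\ge0$,
\begin{align}
\R\cap M(r,s)&\subset\R(r+N,s+3N),\label{rel}\\
M(r,s)&\subset M(N,3N)+\R(r+N,s+3N).\label{span}
\end{align}
\end{thm}

The proof shows that the rank $s+3N$ of the seeds can be replaced by
$\max(s,L(L-1))+N+LE$.

\begin{proof}
Let $s_0=L(L-1)$, $s_1=\max(s,s_0)$ and $s'=s_1+N+LE$. Since $s_0+LE\le2N$ we have
$s'\le s+3N$. Take $\phi\in M(r,s)$ and let $[\phi]$ be the class of
$\pi^*(\phi\,dz)$ in $\HH_0(\Ch_\bullet^{r,s_1})$.

If $\phi\in\R$, then $\phi\,dz=\delta\psi$ for some $\psi\in M\,dz\otimes\g$. The
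chain $\psi$ is meromorphic on $Y$ and holomorphic on $U$, where
$\A=\Ok\otimes\g$. It is therefore a global section of $\Ch_1^{r,s_1}(F')$ for some
effective $F'$ with support in $F$. Hence $[\phi]$ is mapped to zero in
$\HH_0(\Ch_\bullet^{r,s_1}(F'))$, and by Proposition~\ref{compare}, $[\phi]=0$.
From Proposition~\ref{trace}~(i) we get $\phi\in\R(r+N,s')$. This proves
\eqref{rel}.

For a general $\phi$, notice that
$\Ch_\bullet^{r,s_1}=\Ch_\bullet^{0,s_0}(F')$ with
$F'=\pi^*(Z(r,s_1)-Z(0,s_0))$. By Proposition~\ref{compare}, $[\phi]$ is the image
of a class $c\in\HH_0(\Ch_\bullet^{0,s_0})$. By Proposition~\ref{trace}~(ii),
$T_{0,s_0}c$ has a representative $\phi_0$ in $M(N,s_0+N+LE)\subset M(N,3N)$. Parts
(i) and (iii) of the same proposition give $\phi-\phi_0\in\R(r+N,s')$, and
\eqref{span} follows.
\end{proof}

\begin{ex}
The condition on $D$ cannot be omitted. Let $L=t=1$, $E=0$ and $z=k^2$. Then $\R$
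is spanned by $(D-2\nu)z^{-\nu}$, $\nu\in\Z$. If $D=2n$, then $M/\R$ is generated
by $z^{-n}$, and \eqref{span} fails for $n\ge3$ and $r\ge n-1$.
\end{ex}

\begin{cor}\label{algo}
Assume that $D\notin\Q$, $r\ge N$ and $s\ge3N$. Then
\begin{equation}\label{iso}
M(r,s)\big/\big(M(r,s)\cap\R(r+N,s+3N)\big)\simeq M/\R.
\end{equation}
A minimal set of master integrals, and the reduction to it of all $I(\nu)$ with
$\nu\in\I(r,s)$, can be computed in $((r+s)/N)^{O(N)}$ field operations. In
particular the seeds in $\I(2N,6N)$, of which there are $2^{O(N)}$, determine the
number of master integrals.
\end{cor}

\begin{proof}
The natural map in \eqref{iso} is injective by \eqref{rel} and surjective by
\eqref{span}. The left hand side is computed by Gaussian elimination in the
identities with seeds in $\I(r+N,s+3N)$, where the integrals outside $\I(r,s)$ are
eliminated first. There are $L(L+E)\le 2N$ identities for each seed, and the
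unknowns are indexed by $\I(r+N+1,s+3N+1)$. The estimate follows since
$$
|\I(r,s)|\le2^N\binom{r+N}{N}\binom{s+N}{N}.\qedhere
$$
\end{proof}

Exponential growth in $N$ is unavoidable, since already the generic one-loop family
has $2^N-1$ master integrals.

\subsection{Cuts and symmetries}
For $J\subset\{1,\dots,t\}$ let $M_J$, $M_J(r,s)$ and $\R_J$ be the spaces obtained
when only the $z_i$ with $i\in J$ are allowed in denominators. Consider a
collection of linear maps $\lambda\colon M_J\to M$, where $J$ depends on $\lambda$,
such that
\begin{equation}\label{extra}
\lambda\R_J\subset\R,\qquad\lambda M_J(N,3N)\subset M(N,3N),
\end{equation}
and impose their images as additional relations. If $\lambda$ is the inclusion,
this means that the integrals in $M_J$ are set to zero, as on a cut. If $\sigma$ is
a change of momenta that preserves $G$ and maps the $z_i$, $i\in J$, to
denominators of the family, then $\lambda=1-\sigma$ satisfies \eqref{extra} and
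gives the usual symmetry relations.

\begin{cor}\label{cuts}
Assume that $D\notin\Q$, $r\ge N$ and $s\ge3N$. Then
$$
\Big(\R+\sum_\lambda\lambda M_J\Big)\cap M(r,s)\subset
\R(r+N,s+3N)+\sum_\lambda\lambda M_J(N,3N).
$$
\end{cor}

\begin{proof}
By \eqref{span}, $M_J=M_J(N,3N)+\R_J$. An element of the left hand side is
therefore the sum of an element of $\sum\lambda M_J(N,3N)\subset M(r,s)$ and an
element of $\R\cap M(r,s)$. Now apply \eqref{rel}.
\end{proof}

\subsection{A lower bound}
Let $M'$ be the sum of the $M_J$ over all proper subsets $J$ of $\{1,\dots,t\}$.
Thus $\phi\in\R+M'$ means that the integral of $\phi$ can be reduced to
subsectors. If $\phi$ has no dots, then by Corollary~\ref{cuts} seeds with $2N$
dots suffice for such a reduction.

\begin{prop}\label{lower}
For each $n\ge1$ there is a family defined over $\Q$, with $E=0$ and $L=34n+1$, such
that the following holds for all but finitely many $D\notin\Q$. There is a linear
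combination $\phi$ of integrands without dots such that $\phi\in\R+M'$, but
$\phi\notin\R(n-1,s)+M'$ for every $s$.
\end{prop}

\begin{proof}
We first construct the family. Let $f_0(x_1,x_2)=x_1^2x_2^2+x_1^5+x_2^5$. In the
Milnor algebra of $f_0$ at the origin, $f_0=x_1^2x_2^2/5$, and the Hessian
determinant is a unit times $x_1^2x_2^2$. Thus $f_0$ generates the socle. Let $f_1$
be the sum of $n$ copies of $f_0$ in separate variables $x=(x_1,\dots,x_{2n})$. Its
Milnor algebra is the tensor product, so $f_1^n$ is nonzero there.

Given a monomial of degree $j$, let $P$ be the unipotent matrix of size $j+1$ that
has the negatives of the $j$ factors on the superdiagonal and zeros above it. The
upper right entry of $P^{-1}$ is the monomial. Hence the symmetric matrix
$R=\left(\begin{smallmatrix}0&P\\P^T&0\end{smallmatrix}\right)$ has determinant
$\pm1$, and $v^TR^{-1}v$ is twice the monomial for $v=(e_{j+1},e_1)$. Take the
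direct sums of these $R$ and $v$ over the monomials of $f_1$, and form
$$
S(x)=\begin{pmatrix}0&v^T\\v&R\end{pmatrix}.
$$
This matrix has size $L=34n+1$ and determinant $f=\pm2f_1$, and $S(0)$ has corank
one. The map $x\mapsto S(x)$ is an affine embedding into $V$. We choose affine
coordinates $(z_1,\dots,z_t,x)$ on $V$ such that its image is
$\Gamma=\{z_1=\dots=z_t=0\}$. Then $B|_\Gamma=f$.

\smallskip
Next we claim that for $D\notin\Q$ and each $\kappa\ge1$ there is a polynomial
$\psi(x)$ such that
\begin{equation}\label{phi}
\phi=\frac{1-f^\kappa\psi}{z_1\cdots z_t}\in\R+M'.
\end{equation}
The roots of the Bernstein--Sato polynomial of $f$ are rational, \cite{Ka}, so
$f^\gamma$ is obtained from $f^{\gamma+\kappa}$ by a differential operator with
polynomial coefficients. Moving the derivatives to the left we get
$$
(1-f^\kappa\psi)f^\gamma=\sum_i\frac{\partial}{\partial x_i}(a_if^\gamma),
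\qquad a_i\in\C[x,1/f].
$$
Extend the $a_i$ from $\Gamma$ by replacing $1/f$ by $1/B$. Outside $B=0$ every
vector field $\xi$ is equal to $\xi_\alpha$ with $\alpha=\frac12(\xi S)S^{-1}$. By
\eqref{rules} and \eqref{baikov} it follows that, for some $j$,
\begin{equation}\label{withpoles}
\phi\in\sum_{\alpha\in\g}O_\alpha(B^{-j}M)+B^{-j}M'.
\end{equation}
Let $\Delta=\det\big(\frac12(1+\delta_{ab})\partial/\partial S_{ab}\big)$ and
$\Theta=\Delta^j\circ B^j$. This operator is $GL_L$-invariant, so it commutes with
the $O_\alpha$. By the Capelli identities for symmetric matrices, \cite{HU}, it is
a noncommutative polynomial in the $O_\alpha$. All $O_\alpha$ annihilate
$B^{-D/2}$, so the constant term $c$ of this polynomial satisfies
$cB^{-D/2}=\Delta^jB^{j-D/2}$. Cayley's identity
$$
\Delta B^a=a\big(a+\tfrac12\big)\cdots\big(a+\tfrac{L-1}2\big)B^{a-1}
$$
shows that $c\ne0$. Now $\Theta\phi-c\phi\in\R$, and $\Theta\phi\in\R+M'$ by
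\eqref{withpoles}. This proves \eqref{phi}.

\smallskip
It remains to bound the number of dots from below. Since $S(0)$ has corank one,
$dB\ne0$ there, and we may assume that $\partial B/\partial z_1\ne0$. Then
$w_1=B-f(x)$, $w_2=z_2,\dots,w_t=z_t$ and $x$ are local coordinates, and
$\Gamma=\{w=0\}$. Let $\Omega$ be the module of germs at $0$ of holomorphic top
forms in $x$. The space $(M/M')\,dz$ is mapped, compatibly with Lie derivatives, to
the stalk at $S(0)$ of the algebraic local cohomology of $K_V$ along $\Gamma$,
$$
\mathcal H=\bigoplus_{m\in\Z_{\ge0}^t}\Omega\,\partial_w^m\delta_\Gamma,
$$
where $\delta_\Gamma$ is the class of $dw/(w_1\cdots w_t)$. The image of an
integrand with at most $n-1$ dots is annihilated by the $n$th power of the ideal of
$\Gamma$, and so it only has terms with $|m|\le n-1$.

Each $\xi_\alpha$ is tangent to $B=0$. It is therefore a combination, with
holomorphic coefficients, of the fields
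$$
\partial_{x_i}-\frac{\partial f}{\partial x_i}\partial_{w_1},\qquad
\partial_{w_j}\ \ (j\ge2),\qquad B\partial_{w_1}.
$$
The quotient of $\mathcal H$ by the images of $\nabla_\xi$, for $\xi$ of the first
two kinds, is the Gauss--Manin system $\mathcal N$ of $f$, with $\tau=B$ and
$\partial_\tau=\partial_{w_1}$. The last field acts on $\mathcal N$ as
$\vartheta+\gamma$, where $\vartheta=\partial_\tau\tau$. The image $H''$ of
$\Omega\,\delta_\Gamma$ is the Brieskorn lattice. We use the following standard
facts about isolated singularities, see \cite{SS} or \cite[Chapter~10]{He}. The
operator $\partial_\tau$ is bijective, $\partial_\tau^{-1}H''\subset H''$, and the
quotient $H''/\partial_\tau^{-1}H''$ is $\Omega$ modulo the Jacobian ideal of $f$.
Furthermore, a sufficiently deep step $\mathcal N'$ of the $V$-filtration is
$\vartheta$-stable and satisfies $\tau^\kappa H''\subset\mathcal N'\subset H''$ for
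some $\kappa$, and $\vartheta$ acts locally finitely on $\mathcal N/\mathcal N'$
with rational eigenvalues.

Take $\phi$ as in \eqref{phi} with this $\kappa$. Modulo $\mathcal N'$ its image is
the class $e$ of a generator of $\Omega$, and $e$ is independent of $D$. If
$\phi\in\R(n-1,s)+M'$, then in view of \eqref{rules}
$$
(\vartheta+\gamma)^{-1}e\in\partial_\tau^{n-1}H''/\mathcal N'.
$$
The left hand side is a rational function of $\gamma$ with values in a
finite-dimensional space. If the inclusion holds for infinitely many $\gamma$, it
holds identically, and expansion at infinity shows that
$\vartheta^je\in\partial_\tau^{n-1}H''$ for all $j$. Since $\partial_\tau^n\tau^n$
is a polynomial in $\vartheta$, we get $\tau^ne\in\partial_\tau^{-1}H''$. Thus
$f^n$ vanishes in the Milnor algebra, which is a contradiction.
\end{proof}

\begin{remark}
In these families the $z_i$ are general affine functions of the scalar products,
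and we do not claim that they come from a graph. For $E=0$ the number of dots
needed in the worst case is thus at least of order $L$ and at most of order $L^2$.
We do not know the exact order.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} M.~Andersson and E.~Wulcan, \emph{Direct images of semi-meromorphic
currents}, Ann. Inst. Fourier \textbf{68} (2018), 875--900.

\bibitem{Ba} P.~A.~Baikov, \emph{Explicit solutions of the multi-loop integral
recurrence relations and its application}, Nucl. Instrum. Meth. A \textbf{389}
(1997), 347--349.

\bibitem{BBKP} T.~Bitoun, C.~Bogner, R.~P.~Klausen and E.~Panzer, \emph{Feynman
integral relations from parametric annihilators}, Lett. Math. Phys. \textbf{109}
(2019), 497--564.

\bibitem{Br} M.~Brion, \emph{Log homogeneous varieties}, Proceedings of the XVIth
Latin American Algebra Colloquium, Madrid, 2007, 1--39.

\bibitem{CT} K.~G.~Chetyrkin and F.~V.~Tkachov, \emph{Integration by parts: the
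algorithm to calculate $\beta$-functions in 4 loops}, Nucl. Phys. B \textbf{192}
(1981), 159--204.

\bibitem{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers
r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{Di} A.~Dimca, \emph{On the de Rham cohomology of a hypersurface
complement}, Amer. J. Math. \textbf{113} (1991), 763--771.

\bibitem{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud.
131, Princeton Univ. Press, 1993.

\bibitem{Go} R.~A.~Goward, \emph{A simple algorithm for principalization of
monomial ideals}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4805--4812.

\bibitem{He} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for
singularities}, Cambridge Tracts in Math. 151, Cambridge Univ. Press, 2002.

\bibitem{HW} M.~von Hippel and M.~Wilhelm, \emph{Refining integration-by-parts
reduction of Feynman integrals with machine learning}, arXiv:2502.05121.

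\bibitem{HU} R.~Howe and T.~Umeda, \emph{The Capelli identity, the double commutant
theorem, and multiplicity-free actions}, Math. Ann. \textbf{290} (1991), 565--619.

\bibitem{Ka} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent.
Math. \textbf{38} (1976), 33--53.

\bibitem{Lai} P.~Lairez, \emph{Computing periods of rational integrals}, Math.
Comp. \textbf{85} (2016), 1719--1752.

\bibitem{Kira} F.~Lange, J.~Usovitsch and Z.~Wu, \emph{Kira 3: integral reduction
with efficient seeding and optimized equation selection}, arXiv:2505.20197.

\bibitem{La} S.~Laporta, \emph{High-precision calculation of multiloop Feynman
integrals by difference equations}, Int. J. Mod. Phys. A \textbf{15} (2000),
5087--5159.

\bibitem{Lee} R.~N.~Lee, \emph{Group structure of the integration-by-part
identities and its application to the reduction of multiloop integrals}, JHEP
\textbf{07} (2008), 031.

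\bibitem{LP} R.~N.~Lee and A.~A.~Pomeransky, \emph{Critical points and number of
master integrals}, JHEP \textbf{11} (2013), 165.

\bibitem{LT} J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a
theorem of Brian\c con--Skoda about integral closures of ideals}, Michigan Math. J.
\textbf{28} (1981), 97--116.

\bibitem{MT} S.-J.~Matsubara-Heo and S.~Telen, \emph{Twisted cohomology and
likelihood ideals}, arXiv:2301.13579.

\bibitem{OT} T.~Oaku and N.~Takayama, \emph{Algorithms for $D$-modules:
restriction, tensor product, localization, and local cohomology groups}, J. Pure
Appl. Algebra \textbf{156} (2001), 267--308.

\bibitem{Ri} G.~S.~Rinehart, \emph{Differential forms on general commutative
algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

\bibitem{SS} J.~Scherk and J.~H.~M.~Steenbrink, \emph{On the mixed Hodge structure
on the cohomology of the Milnor fibre}, Math. Ann. \textbf{271} (1985), 641--665.

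\bibitem{SP} A.~V.~Smirnov and A.~V.~Petukhov, \emph{The number of master integrals
is finite}, Lett. Math. Phys. \textbf{97} (2011), 37--44.

\end{thebibliography}

\end{document}
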